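\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Limiting profiles of solutions of semilinear elliptic equations in quarter- and half-spaces: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Efendiev and Hamel proved that, for two classes of nonlinearities, the bounded nonnegative solutions of $\Delta u+f(u)=0$ in a quarter- or half-space approach a one-dimensional or constant profile as $x_1\to+\infty$. We give short, self-contained proofs of their four convergence theorems. The main device is to compose $u$ with the inverse of a perturbed profile and to compare the result with $x_N$ at a single maximum point. This replaces the symmetry theorems in half-spaces on which the original proofs rest. The sliding method and the variational construction of subsolutions are not needed either.
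\end{abstract}


\section{Introduction}\label{intro}

Let $N\ge2$, let $\R_+=[0,+\infty)$, and write $x=(x_1,x',x_N)$ for the points of $\R^N$. In the quarter-space $\Omega=(0,+\infty)\times\R^{N-2}\times(0,+\infty)$ we consider the problem
\be\label{eq}
\left\{\begin{array}{rcll}
\Delta u+f(u)&=&0&\hbox{ in }\Omega,\\
u&=&0&\hbox{ on }\{x_1>0,\ x_N=0\},\\
u&=&u_0&\hbox{ on }\{x_1=0,\ x_N>0\}.
\end{array}\right.
\ee
Throughout the paper, $f:\R_+\to\R$ is locally Lipschitz-continuous, and $u_0$ is continuous, bounded, nonnegative and not identically zero. A \emph{solution} is a bounded nonnegative function of class $C^2(\Omega)$ which is continuous up to the boundary, except possibly on the edge $\{x_1=x_N=0\}$. For a closed set $F$, the space $C^{2,\beta}_b(F)$ is defined by the norm $\sup_{x\in F}\|\cdot\|_{C^{2,\beta}(\overline{B(x,1)}\cap F)}$.

Efendiev and Hamel \cite[Theorems~1.1--1.4]{eh} determined the behavior of these solutions as $x_1\to+\infty$, and did the same for the analogous problem in a half-space. Our purpose is to prove their four theorems in a simpler way. From elliptic theory we use only the strong maximum principle, Hopf's lemma and the standard regularity estimates.

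The first assumption on $f$ is that, for some $\mu>0$,
\be\label{H1}
f>0\hbox{ on }(0,\mu),\qquad f\le0\hbox{ on }[\mu,+\infty),\qquad\liminf_{s\to0^+}\frac{f(s)}{s}>0.
\ee
The last condition is automatic if $f(0)>0$. The limiting profiles are the solutions of
\be\label{ode}
V_z''+f(V_z)=0\hbox{ in }\R_+,\qquad V_z(0)=0<V_z(\xi)<z=V_z(+\infty)\ \hbox{ for }\xi>0.
\ee
For the values of $z$ which occur below, $V_z$ exists and is unique; see Section~\ref{sec21}.

\begin{theo}\label{th1}
Under assumption $(\ref{H1})$, every solution $u$ of $(\ref{eq})$ satisfies
\be\label{far}
\lim_{R\to+\infty}\ \inf_{(R,+\infty)\times\R^{N-2}\times(R,+\infty)}u\ \ge\ \mu.
\ee
Moreover, for all $A\in\R$, $B>0$ and $\beta\in[0,1)$,
$$u(x_1+h,x',x_N)\to V_\mu(x_N)\ \hbox{ in }C^{2,\beta}_b([A,+\infty)\times\R^{N-2}\times[0,B])\ \hbox{ as }h\to+\infty.$$
\end{theo}

In \cite{eh}, $f$ is also required to be nonincreasing just to the left of $\mu$, which we do not use. The proof given there first slides an eigenfunction to keep $u$ away from $0$. It then takes limits of translates of $u$, and identifies them by the uniqueness and symmetry theorems of Berestycki, Caffarelli and Nirenberg~\cite{bcn2}. This identification is the substantial part. Under various assumptions on $f$, the solutions in a half-space have also been classified by Angenent~\cite{a}, by Cl\'ement and Sweers~\cite{cs} with one-dimensional sub- and supersolutions and shooting (see the account in \cite[Section~10]{s}), by Du and Guo~\cite{dg} with extremal solutions, and by Berestycki and Graham~\cite{bg} with sliding and the parabolic flow. The recent preprints \cite{hzz,qww} treat arbitrary Lipschitz nonlinearities, by much longer arguments.

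Our proof of Theorem~\ref{th1} involves no limiting problem. Its starting point is that, where $u<\mu$, the function $v=V_\mu^{-1}(u)$ solves
$$V_\mu'(v)\,\Delta v=f(u)\,\big(|\nabla v|^2-1\big),$$
and that we wish to compare $v$ with $x_N$. At an extremum of $v-x_N$ the right-hand side vanishes. A slight perturbation of the profile gives it a strict sign of our choice, and this rules out either a maximum or a minimum. One computation therefore yields both the upper and the lower bound. The closest earlier idea is the comparison with one-dimensional profiles in~\cite{cs}. The change of unknown is familiar in phase field theory, see for instance~\cite{bss}, and the use of a paraboloid to produce approximate maxima is the Euclidean case of Omori's principle~\cite{o}.

In the second assumption, $f$ keeps one sign but its zero set $E=\{z\in\R_+;\ f(z)=0\}$ may be infinite:
\be\label{H2}
f\ge0\hbox{ on }\R_+,\qquad\liminf_{s\to z^+}\frac{f(s)}{s-z}>0\ \hbox{ for every }z\in E.
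\ee

\begin{theo}\label{th2}
Under assumption $(\ref{H2})$, every solution $u$ of $(\ref{eq})$ has a positive infimum on $(R,+\infty)\times\R^{N-2}\times(R,+\infty)$ for some $R>0$. Moreover, there is $z\in E\setminus\{0\}$ such that, for all $A\in\R$ and $\beta\in[0,1)$,
$$u(x_1+h,x',x_N)\to V_z(x_N)\ \hbox{ in }C^{2,\beta}_b([A,+\infty)\times\R^{N-2}\times\R_+)\ \hbox{ as }h\to+\infty.$$
\end{theo}

The remaining statements concern the half-space $\Omega'=(0,+\infty)\times\R^{N-1}$ and the problem
\be\label{eqbis}
\Delta u+f(u)=0\ \hbox{ in }\Omega',\qquad u=u_0\ \hbox{ on }\{x_1=0\}.
\ee
Here a solution is a bounded nonnegative function in $C^2(\Omega')\cap C(\overline{\Omega'})$.

\begin{theo}\label{th3}
Under assumption $(\ref{H2})$, for every solution $u$ of $(\ref{eqbis})$ there is $z\in E\setminus\{0\}$ such that, for all $A\in\R$ and $\beta\in[0,1)$,
\be\label{const}
u(x_1+h,x',x_N)\to z\ \hbox{ in }C^{2,\beta}_b([A,+\infty)\times\R^{N-1})\ \hbox{ as }h\to+\infty.
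\ee
\end{theo}

\begin{theo}\label{th4}
Assume $(\ref{H1})$ and
\be\label{H3}
\liminf_{s\to z^-}\frac{f(s)}{s-z}>0\ \hbox{ for every }z\in E\cap(\mu,+\infty).
\ee
Then every solution $u$ of $(\ref{eqbis})$ satisfies $(\ref{const})$, for some $z\in E\cap[\mu,+\infty)$ and for all $A\in\R$ and $\beta\in[0,1)$.
\end{theo}

In \cite{eh}, the last three theorems combine Liouville theorems in $\R^N$ with the sliding of an energy minimizer in a large ball, whose shape is given by~\cite{gnn}. Theorem~\ref{th2} also relies on the monotonicity and symmetry theorems of~\cite{bcn1,bcn3}. We keep the Liouville theorems and reprove them in a few lines. The minimizer and its sliding are replaced by the intermediate value theorem. This step adapts the connectedness argument of \cite[Section~4]{eh}, which is applied there to $\omega$-limit sets and gives local convergence. Applied to the values of $u$, it gives uniform convergence and needs no attractor; we do not discuss the attractors themselves. Lastly, Theorem~\ref{th2} uses one reflection argument, which we prove in full. It is a short form of the method of moving planes, carried out on limits of translates as in Dancer~\cite{d}.


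\section{The direct approach}\label{sec2}

We treat problem~(\ref{eq}) in Section~\ref{sec21} and problem~(\ref{eqbis}) in Section~\ref{sec22}. Let $u$ be a solution of either problem, let $D$ be the domain $\Omega$ or $\Omega'$, and let $d(x)={\rm dist}(x,\partial D)$. We set
$$m=\lim_{R\to+\infty}\ \inf_{\{d>R\}}u,\qquad M=\lim_{R\to+\infty}\ \sup_{\{x_1>R\}}u,$$
the sets being taken in $D$, so that $m\le M$. The two classical facts we need can be found in \cite[Chapters~3, 6 and~9]{gt}.

\medskip\noindent{\it Strong maximum principle and Hopf's lemma.} If $w\ge0$ is of class $C^2$ in a connected open set and $\Delta w\le Lw$ for some constant $L\ge0$, then $w\equiv0$ or $w>0$. In the second case, if $w$ is $C^1$ up to a flat part of the boundary and vanishes at a point of it, then its outward normal derivative at that point is negative. Since $f(0)\ge0$ under (\ref{H1}) or (\ref{H2}), and $u_0\not\equiv0$, we have $u>0$ in $D$.

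\medskip\noindent{\it Elliptic estimates.} The solution $u$ belongs to $C^{2,\beta}_b(\overline D\cap\{x_1\ge1\})$ for every $\beta<1$. Its translates are therefore locally precompact in $C^2$. By interpolation, it is also enough to prove the convergences in Theorems~\ref{th1}--\ref{th4} in the uniform norm.


\subsection{Problem~(\ref{eq}) in the quarter-space $\Omega$}\label{sec21}

Theorem~\ref{th1} follows from two lemmas, whose proofs come right after that of the theorem. The first one is a variant of the classical comparison with a principal eigenfunction; compare \cite[Lemmas~3.2 and~3.3]{bcn2}.

\begin{lem}\label{cube}
Let $a,c,R>0$ with $N\pi^2/(4R^2)<c$. Let $w$ be a positive $C^2$ function on a cube $y+[-R,R]^N$, such that $-\Delta w\ge cw$ wherever $w<a$. Then $w(y)\ge a$.
\end{lem}

The second one concerns the change of unknown. Call a pair $(g,b)$ \emph{admissible} if $b>0$, $g$ is Lipschitz-continuous on $[0,b]$, and $\int_s^bg>0$ for $0\le s<b$. For such a pair, define
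\be\label{defH}
p(s)=\Big(2\int_s^bg\Big)^{1/2},\qquad H(s)=\int_0^s\frac{d\tau}{p(\tau)}\qquad(0\le s<b),
\ee
and put $H=+\infty$ on $[b,+\infty)$. On $[0,b)$, the function $p$ is positive and bounded, $pp'=-g$, and $H$ is increasing and of class $C^2$. If $g(b)=0$, then $p(s)=O(b-s)$, so that $H(s)\to+\infty$ as $s\to b^-$.

In particular, suppose that $(f,z)$ is admissible and $f(z)=0$. Conservation of energy shows that (\ref{ode}) is equivalent to $V_z'=p(V_z)$ and $V_z(0)=0$. Hence (\ref{ode}) has exactly one solution, namely the inverse of $H:[0,z)\to\R_+$.

\begin{lem}\label{key}
Let $u$ solve $(\ref{eq})$, let $(g,b)$ be admissible, and let $H$ be given by $(\ref{defH})$.
\begin{itemize}
\item[\rm(i)] If $g>f$ on $[0,b]$ and $b>M$, then $H(u(x))\le x_N$ for $x_1$ large.
\item[\rm(ii)] If $g<f$ on $[0,b]$, $g(b)=0$ and $b<m$, then $H(u(x))\ge x_N$ for $x_1$ large.
\end{itemize}
In both cases the threshold for $x_1$ is independent of $(x',x_N)\in\R^{N-2}\times\R_+$.
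\end{lem}

\begin{proofof}{Theorem~\ref{th1}}
{\it Step 1: the bound far from the boundary.} Let $0<a<\mu$. By (\ref{H1}), there is $c>0$ such that $f(s)\ge cs$ on $[0,a]$. Lemma~\ref{cube} gives $u(y)\ge a$ as soon as $d(y)$ is large. Hence $m\ge\mu$, which is (\ref{far}). The number $z=\mu$ therefore satisfies
\be\label{star}
0<z\le m,\qquad f\ge0\hbox{ on }[0,z],\qquad f\le0\hbox{ on }[z,M],\qquad(f,z)\hbox{ is admissible}.
\ee
The next two steps use only (\ref{star}), which implies in particular that $f(z)=0$.

{\it Step 2: two perturbed profiles.} Let $\delta>0$ and $f^+=\max(f,0)$. The pair $(f^++\delta,M+\delta)$ is admissible and satisfies the assumptions of Lemma~\ref{key}(i). Denote its function $H$ by $H_\delta^+$.

Next, let $b_\delta$ be the smallest maximum point of $s\mapsto\int_0^s(f-\delta)$ on $[0,z]$. For $\delta=0$ the only maximum point is $z$, so $b_\delta\to z$ as $\delta\to0$. Also $b_\delta<z$, because $f(z)-\delta<0$. For small $\delta$, the point $b_\delta$ is thus interior, and $f(b_\delta)=\delta$. The pair $(f-\delta,b_\delta)$ is admissible by the minimality of $b_\delta$, and it satisfies the assumptions of Lemma~\ref{key}(ii). Denote its function $H$ by $H_\delta^-$. For each small $\delta>0$, we obtain
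\be\label{squeeze}
H_\delta^+(u(x))\ \le\ x_N\ \le\ H_\delta^-(u(x))\quad\hbox{ for }x_1\hbox{ large}.
\ee

{\it Step 3: letting $\delta\to0$.} For both pairs, (\ref{star}) shows that $\int_s^bg\to\int_s^zf>0$ locally uniformly in $s\in[0,z)$. Hence $H_\delta^\pm(s)\to V_z^{-1}(s)$ for every $s\in[0,z)$.

Take any points $x^k\in\overline\Omega$ with $x_1^k\to+\infty$ and $x_N^k\to\xi\in\R_+$. If $V_z(\xi)<s<z$, then $H_\delta^+(s)>\xi$ for some small $\delta$, and (\ref{squeeze}) gives $u(x^k)<s$ for large $k$. If $0\le s<V_z(\xi)$, then $H_\delta^-(s)<\xi$ for some small $\delta$, and (\ref{squeeze}) gives $u(x^k)>s$ for large $k$. Since $u\ge0$, it follows that $u(x^k)\to V_z(\xi)$. As the sequence was arbitrary,
\be\label{layer}
\sup_{x'\in\R^{N-2},\ 0\le x_N\le B}|u(x_1,x',x_N)-V_z(x_N)|\to0\ \hbox{ as }x_1\to+\infty
\ee
for every $B>0$. With $z=\mu$, this proves the theorem.
\end{proofof}

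\begin{proofof}{Lemma~\ref{cube}}
Let $\varphi(x)=\prod_{i=1}^N\cos\big(\pi(x_i-y_i)/(2R)\big)$. The quotient $\varphi/w$ vanishes on the boundary of the cube, so it attains its maximum $1/t>0$ at an interior point $x^*$. The function $w-t\varphi$ is nonnegative and vanishes at $x^*$. Thus
$$-\Delta w(x^*)\le-t\,\Delta\varphi(x^*)=\frac{N\pi^2}{4R^2}\,w(x^*)<c\,w(x^*),$$
which forces $w(x^*)\ge a$. Therefore $w(y)\ge t\varphi(y)\ge t\varphi(x^*)=w(x^*)\ge a$.
\end{proofof}

\begin{proofof}{Lemma~\ref{key}}
Let $\sigma=1$ in case (i) and $\sigma=-1$ in case (ii), and set
$$v=H(u),\qquad w=\max\big(\sigma(v-x_N),0\big).$$
We have to show that $w=0$ for $x_1$ large. If $A>0$ is large enough, then $w$ is continuous and bounded by a constant $C>0$ on $\overline\Omega\cap\{x_1\ge A\}$. In case (i), this is because $u\le(M+b)/2<b$ there. In case (ii), it is because $H:\R_+\to[0,+\infty]$ is continuous and $v=+\infty$ when $x_1,x_N\ge A$, so that $w\le A$. In both cases, $w=0$ on $\{x_N=0\}$.

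On the open set $\{x_1>A,\ w>0\}$ we have $u<b$ and $\nabla u=p(u)\nabla v$. Taking the divergence gives $-f(u)=p(u)\Delta v-g(u)|\nabla v|^2$. Since $\nabla v=e_N+\sigma\nabla w$, where $e_N=(0,\ldots,0,1)$, we get
\be\label{ineq}
p(u)\,\Delta w=\sigma\big(g(u)|\nabla v|^2-f(u)\big)\ \ge\ \min_{[0,b]}|g-f|-\|g\|_\infty\big(2|\nabla w|+|\nabla w|^2\big).
\ee

Suppose that, for every integer $k\ge1$, there is a point $y^k$ with $y_1^k>A+k$ and $w(y^k)>0$. On the compact set $\{|x-y^k|\le k,\ x_N\ge0\}$, the function $w(x)-C|x-y^k|^2/k^2$ is positive at $y^k$ and nonpositive on the boundary. It thus has a positive interior maximum, at which
$$w>0,\qquad|\nabla w|\le\frac{2C}{k},\qquad\Delta w\le\frac{2NC}{k^2}.$$
We evaluate (\ref{ineq}) at that point and let $k\to+\infty$. Since $p$ is positive and bounded, we find $\min_{[0,b]}|g-f|\le0$, a contradiction.
\end{proofof}

For Theorem~\ref{th2}, it remains to find a number $z$ which satisfies (\ref{star}). It is provided by the next two lemmas, which are proved in Section~\ref{sec3}.

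\begin{lem}\label{limit}
Assume either $(\ref{H2})$, or both $(\ref{H1})$ and $(\ref{H3})$. Let $u$ solve $(\ref{eq})$ or $(\ref{eqbis})$. Then $m\in E\setminus\{0\}$, and $u(x)\to m$ uniformly as $d(x)\to+\infty$.
\end{lem}

\begin{lem}\label{mono}
Assume that $f(0)\ge0$, and let $u$ be a solution of $(\ref{eq})$ with $m>0$. For every $B>0$ there is $A>0$ such that $u(x_1,x',\cdot)$ is increasing on $[0,B]$ for all $x_1\ge A$ and $x'\in\R^{N-2}$.
\end{lem}

\begin{proofof}{Theorem~\ref{th2}}
By Lemma~\ref{limit}, $m>0$ and $f(m)=0$. This gives the first assertion. By (\ref{H2}), $f$ is nonnegative and vanishes on no nontrivial interval, so $(f,m)$ is admissible.

Given $\epsilon>0$, choose $B>0$ such that
\be\label{top}
|u(x)-m|\le\epsilon\ \hbox{ and }\ |V_m(x_N)-m|\le\epsilon\quad\hbox{ whenever }x_1,x_N\ge B.
\ee
By Lemma~\ref{mono}, the bound $u\le m+\epsilon$ extends to $0\le x_N\le B$ when $x_1$ is large. Since $\epsilon$ is arbitrary, $M=m$. Hence (\ref{star}) holds with $z=m$, and so does (\ref{layer}). Together, (\ref{layer}) and (\ref{top}) show that $u(x)-V_m(x_N)\to0$ as $x_1\to+\infty$, uniformly in $(x',x_N)\in\R^{N-2}\times\R_+$.
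\end{proofof}


\subsection{Problem~(\ref{eqbis}) in the half-space $\Omega'$}\label{sec22}

\begin{proofof}{Theorems~\ref{th3} and~\ref{th4}}
In $\Omega'$ we have $d(x)=x_1$. Lemma~\ref{limit} therefore gives (\ref{const}) with $z=m\in E\setminus\{0\}$. Under (\ref{H1}), every positive zero of $f$ is at least $\mu$.
\end{proofof}


\section{Classification in the whole space $\R^N$ and monotonicity in the variable $x_N$}\label{sec3}

This section contains the proofs of Lemmas~\ref{limit} and~\ref{mono}. The first relies on the Liouville property of \cite[Theorems~2.1 and~2.5]{eh}. We reprove that property by the idea used there, with Lemma~\ref{cube} in place of the sliding method.

\begin{lem}\label{liouville}
Assume either $(\ref{H2})$, or both $(\ref{H1})$ and $(\ref{H3})$. Then the only bounded nonnegative $C^2$ solutions $v$ of $\Delta v+f(v)=0$ in $\R^N$ are constants.
\end{lem}

\begin{proofof}{Lemma~\ref{liouville}}
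Suppose that $v$ is not constant. Under (\ref{H2}), set $\ell=\inf v$ and $w=v-\ell$, so that $-\Delta w=f(\ell+w)\ge0$. Under (\ref{H1}) and (\ref{H3}), we have $v>0$, and then $v\ge\mu$ by Lemma~\ref{cube}, as in Step~1 above. In this case, set $\ell=\sup v>\mu$ and $w=\ell-v$, so that $-\Delta w=-f(\ell-w)\ge0$.

In both cases $\inf w=0$, and $w>0$ by the strong maximum principle. Furthermore, there are $a,c>0$ such that $-\Delta w\ge cw$ wherever $w<a$. This follows from continuity if $f(\ell)\ne0$, and from (\ref{H2}) or (\ref{H3}) if $f(\ell)=0$. Lemma~\ref{cube} now gives $w\ge a$ in $\R^N$, which contradicts $\inf w=0$.
\end{proofof}

\begin{proofof}{Lemma~\ref{limit}}
Under either assumption, $f(s)\ge cs$ on $[0,a]$ for some $a,c>0$, so $m>0$ by Lemma~\ref{cube}. Under (\ref{H1}), any $a\in(0,\mu)$ is allowed, so $m\ge\mu$.

Let $m'=\lim_{R\to+\infty}\sup_{\{d>R\}}u$ and let $s\in[m,m']$. The sets $\{d>R\}$ are connected. By the intermediate value theorem, there are points $x^k$ with $d(x^k)\to+\infty$ and $u(x^k)\to s$. A subsequence of $u(\cdot+x^k)$ converges in $C^2_{loc}(\R^N)$ to a bounded nonnegative solution $v$ with $v(0)=s$. By Lemma~\ref{liouville}, $v$ is constant, so $f(s)=0$. Thus $f$ vanishes on $[m,m']$. By (\ref{H2}), or by (\ref{H3}) and $m\ge\mu$, this interval is a single point.
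\end{proofof}

\begin{proofof}{Lemma~\ref{mono}}
Write $y=(x_1,x')$. Call $(y,s,t)$ a \emph{descent} if $0\le s<t$ and $u(y,s)\ge u(y,t)$. Let $\lambda(A)\in[0,+\infty]$ be the infimum of $(s+t)/2$ over all descents with $y_1\ge A$. This is a nondecreasing function of $A$, and it suffices to show that its limit $\lambda$ as $A\to+\infty$ is infinite.

Suppose that $\lambda$ is finite. Choose descents $(y^k,s_k,t_k)$ with $y^k_1\to+\infty$, $s_k\to s\in[0,\lambda]$ and $t_k\to2\lambda-s$. Along a subsequence, $u(y+y^k,x_N)$ converges in $C^2_{loc}(\R^{N-1}\times\R_+)$ to a bounded solution $v\ge0$ of $\Delta v+f(v)=0$ which vanishes on $\{x_N=0\}$. In the limit, using the mean value theorem if $s=\lambda$, the descents give
\be\label{alt}
\hbox{either }\ s<\lambda\hbox{ and }v(0,s)\ge v(0,2\lambda-s),\qquad\hbox{or }\ s=\lambda\hbox{ and }\partial_Nv(0,\lambda)\le0.
\ee
Since $m>0$, the function $v$ is not identically zero. Hence $v>0$ for $x_N>0$, and $\partial_Nv(0,0)>0$ by Hopf's lemma. By (\ref{alt}), this shows that $\lambda>0$.

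Fix $y\in\R^{N-1}$ and $0\le x_N<\lambda'<\lambda$. By the definition of $\lambda$, the triple $(y+y^k,x_N,2\lambda'-x_N)$ is not a descent when $k$ is large. Letting $k\to+\infty$ and then $\lambda'\to\lambda$, we obtain
$$w(y,x_N):=v(y,2\lambda-x_N)-v(y,x_N)\ge0\ \hbox{ in }\R^{N-1}\times[0,\lambda].$$
The function $w$ is positive on $\{x_N=0\}$ and vanishes on $\{x_N=\lambda\}$. It satisfies $\Delta w\le Lw$, where $L$ is a Lipschitz constant of $f$ on $[0,\sup u]$. The strong maximum principle and Hopf's lemma give $w>0$ for $0\le x_N<\lambda$, and $-2\,\partial_Nv(0,\lambda)=\partial_Nw(0,\lambda)<0$. This excludes both alternatives in (\ref{alt}).
\end{proofof}


\end{document}
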